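\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fd}{f^\dagger}
\newcommand{\bi}{\mathsf b}
\newcommand{\va}{\mathsf v}
\newcommand{\uo}{\mathsf u}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\hat}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Adaptive minimax optimality of SOLIT in statistical inverse problems --- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

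\begin{document}
\maketitle

\begin{abstract}
We study the choice of the regularization parameter for ordered filters in linear inverse problems with Gaussian white noise. Li and Werner showed that their Lepski\u{\i}-type rule SOLIT attains the minimax rate of the mean squared error in mildly ill-posed problems, with no logarithmic loss. Their proof imports an oracle inequality of Spokoiny and Willrich and then compares three oracle parameters. We give a short, self-contained proof which needs none of these parameters: SOLIT is compared directly with an arbitrary candidate. The probabilistic input consists of a union bound, a fourth moment and an exponential moment. The argument also covers their theorem on severely ill-posed problems, and improves its rate to the minimax one.
\end{abstract}

\section{Introduction}

Let $T:\X\to\Y$ be an injective Hilbert--Schmidt operator between real separable Hilbert spaces. We wish to recover $\fd\in\X$ from the observation
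\begin{equation}\label{e:model}
Y=T\fd+\sigma Z,
\end{equation}
in which $Z$ is Gaussian white noise on $\Y$ and $\sigma>0$ is known. The estimators at our disposal are
\[
\hat f_\alpha=q_\alpha(T^*T)T^*Y
\]
for an ordered filter $q_\alpha$, and their quality is measured by the mean squared error (MSE) $\E\norm{\hat f_\alpha-\fd}^2$. A good value of $\alpha$ depends on the smoothness of $\fd$ and must therefore be found from the data.

Lepski\u{\i}'s method \cite{Lep90} selects the most strongly regularized candidate that is compatible with all less regularized ones. Its usual analysis in the model \eqref{e:model} loses a logarithmic factor, see \cite{BP05,MP06}. Bauer \cite{Bau10} avoided this loss for a modified rule, in the case of spectral cut-off and a Gaussian random solution. Li and Werner \cite{LW24}, building on the ``smallest accepted'' rule of Spokoiny and Willrich \cite{SW19}, introduced the Sharp Optimal Lepski\u{\i}-Inspired Tuning (SOLIT). Their main result \cite[Theorem~4.1]{LW24} says that SOLIT attains the minimax rate for mildly ill-posed problems and general ordered filters.\footnote{Statements of \cite{LW24} are numbered as in its arXiv version.}

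The proof in \cite{LW24}, which is the only one we know of, has four stages. Two results from the supplement of \cite{SW19} bound the MSE in terms of an oracle index $m_*$, defined by pairwise comparisons of bias and variance. A smooth surrogate of the eigenvalue counting function, following \cite{BHMR07}, gives an a priori risk bound with minimizer $m_\diamond$. The risks at $m_*$ and $m_\diamond$ are compared through a third index $m_{**}$. Finally, the position of $m_*$ relative to $m_\diamond$ is estimated in order to control the price of adaptation.

Here we bound the MSE of SOLIT in terms of \emph{any} candidate $k$, whether or not it balances bias and variance. The point is the following alternative for each later candidate $m$: either its variance is at most a constant times the squared bias of $k$, or it is very unlikely to be selected. Both kinds of candidates contribute a geometric series. As $k$ is free, the rates follow by rounding the usual a priori parameter to the grid. The three oracles, their comparison and the surrogate function all disappear, and no result of \cite{LW24} or \cite{SW19} is used in the proofs.

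The individual tools are not new. Splitting the risk according to the selected index and applying the Cauchy--Schwarz inequality is the classical treatment of Lepski\u{\i}'s method, see \cite{Lep90,Bau10,SW19} and \cite[Chapter~8]{GN16}. Bounds that hold for an arbitrary comparison index are familiar from other selection rules, such as that of \cite{GL11}. Our quantile estimate is a crude form of \cite[Lemma~1]{LM00}, and the termwise variance bound \eqref{e:H} underlies \cite{BHMR07}. The ordering of the biases and the lower bound on the variance of a difference also appear in the proof of \cite[Theorem~3.8]{LW24}.

The paper is organized as follows. Section~\ref{s:moa} fixes the classes of operators and solutions. In Section~\ref{s:solit} we recall SOLIT and prove the risk bounds, which Section~\ref{s:rates} specializes to mildly and severely ill-posed problems. Section~\ref{s:concl} concludes. An appendix, not needed for the rates, discusses the remainder in our oracle inequality.

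\section{Ill-posedness, smoothness and adaptation}\label{s:moa}

Let $\lambda_1\ge\lambda_2\ge\dots>0$ be the eigenvalues of $T^*T$, with orthonormal eigenvectors $e_j$. Then $\sum_j\lambda_j<\infty$, and as in \cite{LW24} we normalize $\lambda_1\le e^{-1}$. The problem is \emph{mildly ill-posed} if
\begin{equation}\label{e:mild}
\lambda_j\asymp j^{-a},\qquad a>1,
\end{equation}
and \emph{severely ill-posed} if
\begin{equation}\label{e:severe}
\lambda_j\asymp j^{-a}\exp(-bj^\vartheta),\qquad a\in\R,\quad b,\vartheta>0.
\end{equation}
Smoothness is described by the source sets
\begin{equation}\label{e:source}
\mathcal W_\varphi(\rho)=\{\varphi(T^*T)g:\norm g\le\rho\},\qquad \varphi(x)=x^\nu(-\log x)^{-\tau}.
\end{equation}
Throughout, either $\nu>0$ and $\tau\in\R$, or $\nu=0$ and $\tau>0$. In both cases $\varphi$ is increasing near $0$.

The minimax rate is the order, as $\sigma\to0$, of the smallest worst-case MSE over $\mathcal W_\varphi(\rho)$ that any estimator can have. It is known from Pinsker's work \cite{Pin80}, see also \cite[Remarks~4.2 and~4.4]{LW24}. Adaptive optimality is thus a matter of proving a matching upper bound for a rule that does not use $\nu$, $\tau$ or $\rho$.

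We write $L:=-\log\sigma^2$. Constants hidden in $\lesssim$ and $\asymp$ never depend on $\sigma$, on $\fd\in\mathcal W_\varphi(\rho)$, or on running variables such as $\alpha$, $j$, $k$ and $m$.

\section{Ordered filters and SOLIT}\label{s:solit}

We first recall the estimators and the parameter choice rule of \cite{LW24}.

\subsection{Filter-based regularization}

\begin{definition}[Ordered filter]\label{d:filter}
Let $\mathcal A\subset(0,\infty)$ accumulate at $0$. Functions $q_\alpha:[0,\lambda_1]\to[0,\infty)$, $\alpha\in\mathcal A$, form an \emph{ordered filter} if, for some $C_q\ge1$ and all $x$,
\[
xq_\alpha(x)\le1,\qquad \alpha q_\alpha(x)\le C_q,\qquad q_\alpha(x)\le q_{\tilde\alpha}(x)\quad\text{whenever }\alpha\ge\tilde\alpha .
\]
\end{definition}

\begin{assumption}[Qualification]\label{a:qual}
There is a constant $C_\varphi$ with $\varphi(x)\bigl(1-xq_\alpha(x)\bigr)\le C_\varphi\varphi(\alpha)$ for all $x\in(0,\lambda_1]$ and all sufficiently small $\alpha\in\mathcal A$.
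\end{assumption}

The total variance of $\hat f_\alpha$ equals $\sigma^2V(\alpha)$, where, by Definition~\ref{d:filter},
\begin{equation}\label{e:H}
V(\alpha):=\sum_j\lambda_jq_\alpha(\lambda_j)^2\le C_q^2H(\alpha),\qquad
H(\alpha):=\sum_j\min\Bigl\{\frac1{\lambda_j},\frac{\lambda_j}{\alpha^2}\Bigr\}.
\end{equation}
The function $H$ is nonincreasing on $(0,\infty)$, and $H(\alpha)\lesssim\alpha^{-2}$.

\subsection{The SOLIT rule}

\begin{assumption}[Candidates]\label{a:cand}
We are given $\alpha_0>\alpha_1>\cdots$ in $\mathcal A$, independent of $\sigma$, with $V(\alpha_0)>0$ and
\[
1<\theta_1\le V(\alpha_m)/V(\alpha_{m-1})\le\theta_2<\infty\qquad\text{for all }m\ge1.
\]
\end{assumption}

By \eqref{e:H} this forces $\alpha_m\to0$. The rule uses the candidates $0\le m\le M$, where
\[
M:=\min\{m\ge1:\sigma^2V(\alpha_m)\ge1\}.
\]
The variables $\varepsilon_j:=Z(Te_j/\sqrt{\lambda_j})$ are independent and standard normal, and $\hat f_m:=\hat f_{\alpha_m}$ decomposes as $\hat f_m=f_m+\xi_m$ with
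\[
f_m=\sum_j\lambda_jq_{\alpha_m}(\lambda_j)\langle\fd,e_j\rangle e_j,\qquad
\xi_m=\sigma\sum_j\sqrt{\lambda_j}\,q_{\alpha_m}(\lambda_j)\,\varepsilon_je_j .
\]
Thus $\norm{\xi_m}^2=\sum_js_{m,j}\varepsilon_j^2$ with $s_{m,j}:=\sigma^2\lambda_jq_{\alpha_m}(\lambda_j)^2$. We put
\[
\bi_m:=\norm{f_m-\fd},\qquad \va_m:=\sum_js_{m,j}=\sigma^2V(\alpha_m),\qquad \uo_m:=\max_js_{m,j},
\]
and $\va_{m,n}:=\E\norm{\xi_m-\xi_n}^2$. The numbers $\lambda_jq_{\alpha_m}(\lambda_j)$ lie in $[0,1]$ and are nondecreasing in $m$. Comparing coefficients, we get
\begin{equation}\label{e:order}
\bi_m\le\bi_k,\qquad \norm{f_m-f_n}\le\bi_k,\qquad \norm{\xi_m-\xi_n}\le\norm{\xi_n}\qquad\text{for }k\le m\le n.
\end{equation}

\begin{definition}[SOLIT \cite{LW24}]\label{d:solit}
Fix $\beta,\gamma>0$. For $m<n$ define $z_{m,n}>0$ by
\[
\PP\{\norm{\xi_m-\xi_n}>z_{m,n}\}=e^{-x_m},\qquad x_m:=2(1+\gamma)\log\frac{\va_{m+1}}{\va_0},
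\]
and let $\eta_{m,n}:=z_{m,n}+\beta\sqrt{\va_{m,n}}$. SOLIT selects $\alpha_{\hat m}$, where
\[
\hat m:=\min\bigl\{0\le m\le M:\norm{\hat f_m-\hat f_n}\le\eta_{m,n}\text{ for all }m<n\le M\bigr\}.
\]
\end{definition}

In the notation of \cite{LW24}, our $M$ is $m_{\max}$ and our $z_{m,n}$ is $\sigma z_{m,n}(x_m)$.

\subsection{Risk bounds for SOLIT}

\subsubsection{An oracle inequality}

The next theorem contains the whole probabilistic part of the argument.

\begin{theorem}[Oracle inequality]\label{t:oracle}
Consider the model \eqref{e:model} and an ordered filter satisfying Assumption~\ref{a:cand}. There is a constant $C=C(\beta,\gamma,\theta_1)$ such that, for all $\fd\in\X$, all $\sigma>0$ and every $k\in\{0,\dots,M\}$,
\[
\E\norm{\hat f_{\hat m}-\fd}^2\le C\Bigl(\bi_k^2+\va_k+\uo_k\log\frac{\va_k}{\va_0}+\sqrt M\,\va_0\Bigr).
\]
\end{theorem}

\begin{proof}
Let $\eta:=\max_{m<k}\eta_{m,k}$, with $\eta:=0$ if $k=0$, and let $p_m:=\PP\{\hat m=m\}$. The definition of $\hat m$ and \eqref{e:order} give
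\[
\norm{\hat f_{\hat m}-\fd}\le
\begin{cases}
\eta+\bi_k+\norm{\xi_k}&\text{if }\hat m\le k,\\
\bi_k+\norm{\xi_{\hat m}}&\text{if }\hat m>k.
\end{cases}
\]
Since $\E[\varepsilon_i^2\varepsilon_j^2]\le3$, we have $\E\norm{\xi_m}^4\le3\va_m^2$. Hence, by the Cauchy--Schwarz inequality on each event $\{\hat m=m\}$,
\begin{equation}\label{e:split}
\E\norm{\hat f_{\hat m}-\fd}^2\le3(\bi_k^2+\va_k+\eta^2)+2\sqrt3\sum_{k<m\le M}\va_m\sqrt{p_m}.
\end{equation}

Step 1. We bound $\eta$. As $(1-t)^{-1/2}\le e^t$ for $0\le t\le1/2$,
\[
\E\exp\Bigl(\frac{\norm{\xi_k}^2}{4\uo_k}\Bigr)=\prod_j\Bigl(1-\frac{s_{k,j}}{2\uo_k}\Bigr)^{-1/2}\le\exp\Bigl(\frac{\va_k}{2\uo_k}\Bigr).
\]
Let $m<k$. By \eqref{e:order} we have $\va_{m,k}\le\va_k$ and, with Markov's inequality,
\[
e^{-x_m}\le\PP\{\norm{\xi_k}>z_{m,k}\}\le\exp\Bigl(\frac{2\va_k-z_{m,k}^2}{4\uo_k}\Bigr).
\]
Thus $z_{m,k}^2\le2\va_k+4\uo_kx_m$, and
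\begin{equation}\label{e:eta}
\eta_{m,k}^2\le(4+2\beta^2)\va_k+8\uo_kx_m .
\end{equation}
Because $x_m\le2(1+\gamma)\log(\va_k/\va_0)$, this bounds $\eta^2$ as required.

Step 2. We bound the sum in \eqref{e:split}. Let $k<m\le M$ and $\delta:=\beta(1-\theta_1^{-1/2})$. For $n\ge m$, the triangle inequality in $L^2(\PP;\X)$ yields
\[
\beta\sqrt{\va_{m-1,n}}\ge\beta\bigl(\sqrt{\va_n}-\sqrt{\va_{m-1}}\bigr)\ge\delta\sqrt{\va_m}.
\]
If $\hat m=m$, then $m-1$ has been rejected. So for some $n\in\{m,\dots,M\}$, using \eqref{e:order},
\[
z_{m-1,n}+\delta\sqrt{\va_m}\le\eta_{m-1,n}<\norm{\hat f_{m-1}-\hat f_n}\le\bi_k+\norm{\xi_{m-1}-\xi_n}.
\]
When $\delta\sqrt{\va_m}\ge\bi_k$, this implies $\norm{\xi_{m-1}-\xi_n}>z_{m-1,n}$. A union bound over $n$ therefore shows that
\begin{equation}\label{e:alt}
\va_m<\frac{\bi_k^2}{\delta^2}\qquad\text{or}\qquad p_m\le Me^{-x_{m-1}}=M\Bigl(\frac{\va_0}{\va_m}\Bigr)^{2+2\gamma}.
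\end{equation}
For indices of the first kind we use $\va_m\sqrt{p_m}\le\va_m$ and the geometric growth of $\va_m$. For the others, $\va_m\sqrt{p_m}\le\sqrt M\,\va_0\,\theta_1^{-\gamma m}$. Summing the two geometric series gives
\[
\sum_{k<m\le M}\va_m\sqrt{p_m}\le\frac{\theta_1}{\theta_1-1}\,\frac{\bi_k^2}{\delta^2}+\frac{\sqrt M\,\va_0}{\theta_1^\gamma-1}.\qedhere
\]
\end{proof}

\subsubsection{Risks over source sets}

To absorb the term with $\uo_k$ we use a lower bound on the variance.

\begin{assumption}[Variance from below]\label{a:low}
For all large $m$ it holds that $V(\alpha_m)\gtrsim\alpha_m^{-1}\log(1/\alpha_m)$.
\end{assumption}

\begin{remark}\label{r:weaker}
This follows from the hypotheses of either rate theorem in \cite{LW24}. They are phrased with a function $S$ that satisfies $S(\alpha)\gtrsim\#\{j:\lambda_j\ge\alpha\}$ for small $\alpha$. In the case \eqref{e:mild}, Assumption~5 there gives, for large $m$,
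\[
V(\alpha_m)\gtrsim S(\alpha_m)/\alpha_m\gtrsim\alpha_m^{-1-1/a}.
\]
In the case \eqref{e:severe}, which is treated there for $\vartheta\le1/2$, Assumption~6 gives
\[
V(\alpha_m)\gtrsim\frac{S(\alpha_m)}{\alpha_m\log(1/\alpha_m)}\gtrsim\alpha_m^{-1}\bigl(\log(1/\alpha_m)\bigr)^{1/\vartheta-1},
\]
and $1/\vartheta-1\ge1$.
\end{remark}

\begin{prop}[Rates of convergence]\label{p:rate}
Consider the model \eqref{e:model} and an ordered filter satisfying Assumptions~\ref{a:qual}--\ref{a:low}. Suppose that $H(\alpha)\lesssim\alpha^{-p}(-\log\alpha)^r$ as $\alpha\to0$, for some $p>0$ and $r\in\R$. Then, as $\sigma\to0$,
\[
\sup_{\fd\in\mathcal W_\varphi(\rho)}\E\norm{\hat f_{\hat m}-\fd}^2\lesssim\psi:=(\sigma^2)^{\frac{2\nu}{2\nu+p}}L^{\frac{2\nu r-2\tau p}{2\nu+p}} .
\]
\end{prop}

\begin{proof}
Put $\bar\alpha:=(\sigma^2L^{r+2\tau})^{1/(2\nu+p)}$. Then $\bar\alpha\to0$ and $-\log\bar\alpha\asymp L$, so that $\varphi(\bar\alpha)^2\asymp\psi$ and $\sigma^2H(\bar\alpha)\lesssim\psi$. For small $\sigma$, define $k\ge1$ by $\alpha_k\le\bar\alpha<\alpha_{k-1}$. Assumptions~\ref{a:qual} and~\ref{a:cand} and \eqref{e:H} give
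\[
\bi_k^2\le C_\varphi^2\rho^2\varphi(\bar\alpha)^2\lesssim\psi,\qquad
\va_k\le\theta_2\va_{k-1}\le\theta_2C_q^2\sigma^2H(\bar\alpha)\lesssim\psi .
\]
As $\psi\to0$ and $\va_M\ge1$, we have $k\le M$ for small $\sigma$, so Theorem~\ref{t:oracle} applies.

Its two remaining terms are no larger. We have $\uo_k\le C_q\sigma^2/\alpha_k$ by Definition~\ref{d:filter} and $\va_k/\va_0\lesssim\alpha_k^{-2}$ by \eqref{e:H}. Since $k\to\infty$, Assumption~\ref{a:low} yields
\[
\uo_k\log(\va_k/\va_0)\lesssim\sigma^2\alpha_k^{-1}\log(1/\alpha_k)\lesssim\va_k\lesssim\psi .
\]
Finally, $\va_0\asymp\sigma^2$ and $\theta_1^{M-1}\va_0\le\va_{M-1}<1$ imply $M\lesssim L$, whence $\sqrt M\,\va_0\lesssim\sigma^2\sqrt L\lesssim\psi$.
\end{proof}

The bound extends to all $\sigma\in(0,\sigma_0]$ for any fixed $\sigma_0<1$, because Theorem~\ref{t:oracle} with $k=0$ bounds the risk uniformly for $\sigma$ in a compact subset of $(0,1)$.

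\section{Adaptive minimax rates}\label{s:rates}

It only remains to estimate the series $H$.

\subsection{Mild ill-posedness}

By Remark~\ref{r:weaker}, the following statement contains \cite[Theorem~4.1]{LW24}.

\begin{theorem}[Mildly ill-posed problems]\label{t:mild}
Consider the model \eqref{e:model} with eigenvalues as in \eqref{e:mild}. Let $\varphi$ be as in \eqref{e:source}, with $\nu>0$ and $\tau\in\R$, or $\nu=0$ and $\tau>0$. Let $q_\alpha$ be an ordered filter satisfying Assumptions~\ref{a:qual}--\ref{a:low}, and let $\hat m$ be the SOLIT index for any $\beta,\gamma>0$. Then, as $\sigma\to0$,
\[
\sup_{\fd\in\mathcal W_\varphi(\rho)}\E\norm{\hat f_{\alpha_{\hat m}}-\fd}^2\lesssim(\sigma^2)^{\frac{2\nu}{2\nu+1+1/a}}(-\log\sigma^2)^{-\frac{2\tau(1+1/a)}{2\nu+1+1/a}} .
\]
\end{theorem}

\begin{proof}
For $\alpha\le1$, splitting the series at $J=\lceil\alpha^{-1/a}\rceil$ gives
\[
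H(\alpha)\lesssim\sum_{j\le J}j^a+\alpha^{-2}\sum_{j>J}j^{-a}\lesssim J^{1+a}+\alpha^{-2}J^{1-a}\lesssim\alpha^{-1-1/a}.
\]
Apply Proposition~\ref{p:rate} with $p=1+1/a$ and $r=0$.
\end{proof}

\begin{remark}
Assumption~\ref{a:low} can even be dropped from Theorem~\ref{t:mild}.

If $\nu>0$, it holds automatically. Indeed, $\varphi(\alpha)/\varphi(K\alpha)\to K^{-\nu}$ as $\alpha\to0$. For a large fixed $K$ and small $\alpha\in\mathcal A$, Assumption~\ref{a:qual} therefore gives $xq_\alpha(x)\ge1/2$ on $[K\alpha,\lambda_1]$. Hence $V(\alpha)\ge\frac14\sum_{\lambda_j\ge K\alpha}\lambda_j^{-1}\gtrsim\alpha^{-1-1/a}$.

If $\nu=0$, take $\bar\alpha=\sigma$ in the proof of Proposition~\ref{p:rate}. Then $\bi_k^2\lesssim L^{-2\tau}$ and $\va_k\lesssim\sigma^{1-1/a}$. The trivial bound $\uo_k\le\va_k$ now gives $\uo_k\log(\va_k/\va_0)\lesssim L\sigma^{1-1/a}\lesssim L^{-2\tau}$.
\end{remark}

\subsection{Severe ill-posedness}

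\begin{theorem}[Severely ill-posed problems]\label{t:severe}
In the setting of Theorem~\ref{t:mild}, replace \eqref{e:mild} by \eqref{e:severe} with $0<\vartheta\le1/2$. Then, as $\sigma\to0$,
\[
\sup_{\fd\in\mathcal W_\varphi(\rho)}\E\norm{\hat f_{\alpha_{\hat m}}-\fd}^2\lesssim(\sigma^2)^{\frac{2\nu}{2\nu+1}}(-\log\sigma^2)^{\frac{2\nu/\vartheta-2\tau}{2\nu+1}-\frac{2\nu}{2\nu+1}} .
\]
\end{theorem}

\begin{proof}
We have $\lambda_j\asymp1/w(j)$ for the eventually increasing function $w(x):=x^a\exp(bx^\vartheta)$, and
\[
\frac{\mathrm d}{\mathrm dx}\bigl(x^{1-\vartheta}w(x)^{\pm1}\bigr)=\bigl(\pm b\vartheta+o(1)\bigr)w(x)^{\pm1}\qquad\text{as }x\to\infty.
\]
Comparing sums with integrals, we obtain for $J\ge1$
\[
\sum_{j\le J}\lambda_j^{-1}\lesssim J^{1-\vartheta}\lambda_J^{-1},\qquad \sum_{j>J}\lambda_j\lesssim J^{1-\vartheta}\lambda_{J+1}.
\]
For small $\alpha$ choose $J$ with $\lambda_{J+1}<\alpha\le\lambda_J$. Then $J\asymp(-\log\alpha)^{1/\vartheta}$, and so
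\[
H(\alpha)\lesssim J^{1-\vartheta}/\alpha\asymp\alpha^{-1}(-\log\alpha)^{1/\vartheta-1}.
\]
Apply Proposition~\ref{p:rate} with $p=1$ and $r=1/\vartheta-1$.
\end{proof}

\begin{remark}
Theorem~\ref{t:severe} contains \cite[Theorem~4.3]{LW24}, whose bound is larger by the factor $L^{2\nu/(2\nu+1)}$. The rate above is the minimax rate recorded in \cite[Remark~4.4]{LW24}, where the adaptive optimality of SOLIT for $\nu>0$ is left open. Thus SOLIT is adaptively minimax for all $\vartheta\le1/2$.
\end{remark}

\section{Conclusion and outlook}\label{s:concl}

The optimality of SOLIT rests on two facts. By \eqref{e:eta}, stopping before a given candidate costs at most its variance plus a logarithm times the largest eigenvalue of its covariance, and Assumption~\ref{a:low} lets the variance absorb the second term. By \eqref{e:alt}, stopping after it costs at most its squared bias plus an almost parametric remainder. Both statements hold up to constants for every candidate, which is why no oracle parameter has to be defined or located.

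For $\vartheta>1/2$ the logarithmic term is no longer absorbed, and for $\vartheta>1$ candidates as in Assumption~\ref{a:cand} need not exist, see \cite[Section~4.2]{LW24}. We make no claim of optimality in these regimes.

\appendix
\section{The remainder in the oracle inequality}

A positive power of $M$ cannot be avoided in Theorem~\ref{t:oracle}.

\begin{prop}[Size of the remainder]
Let $\lambda_j=e^{-j}$, $q_\alpha(x)=x^{-1}\mathbf 1\{x\ge\alpha\}$, $\alpha_m=\lambda_{m+1}$ and $\fd=0$. Then $\E\norm{\hat f_{\hat m}}^2\gtrsim M^{1/K}\va_0$ as $\sigma\to0$, for some $K=K(\beta,\gamma)>0$.
\end{prop}

\begin{proof}
Here $\norm{\hat f_n}^2=\sigma^2\sum_{j\le n+1}e^j\varepsilon_j^2$. Assumption~\ref{a:cand} holds with $\theta_1=e$ and $\theta_2=e+1$, and $\uo_n\le\va_n\le2\sigma^2e^{n+1}$. By \eqref{e:eta} there is $K=K(\beta,\gamma)$ such that, for $m<n\le M$,
\[
\eta_{m,n}^2\le K(m+1)\sigma^2e^{n+1},\qquad\text{while}\qquad\norm{\hat f_m-\hat f_n}^2\ge\sigma^2e^{n+1}\varepsilon_{n+1}^2 .
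\]
Let $\ell:=\lfloor K^{-1}\log M\rfloor$, and let $A$ be the event that $\varepsilon_{n+1}^2>\log M$ for some $n\in\{\ell,\dots,M\}$. Since $M\to\infty$ and $\PP\{\varepsilon_1^2>\log M\}=M^{-1/2+o(1)}$, we have $\PP(A)\to1$. On $A$ every $m<\ell$ is rejected, so that $\norm{\hat f_{\hat m}}^2\ge\sigma^2e^\ell\varepsilon_\ell^2$. As $\varepsilon_\ell$ is independent of $A$, the risk is at least $\sigma^2e^\ell\,\PP(A)\gtrsim M^{1/K}\va_0$.
\end{proof}

In this example the oracle inequality stated as \cite[Theorem~3.4]{LW24} would give the smaller bound $O(\va_0\log M)$, so it cannot hold verbatim for Definition~\ref{d:solit}. The critical values of \cite{SW19}, from where it is taken, include a multiplicity correction that those of SOLIT do not. As Section~\ref{s:rates} shows, the rate theorems of \cite{LW24} are valid for SOLIT exactly as defined.

\begin{thebibliography}{99}

\bibitem{Bau10} F.~Bauer. Applying Lepskij-balancing in practice. arXiv:1008.0657, 2010.

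\bibitem{BP05} F.~Bauer and S.~Pereverzev. Regularization without preliminary knowledge of smoothness and error behaviour. \emph{European J. Appl. Math.}, 16:303--317, 2005.

\bibitem{BHMR07} N.~Bissantz, T.~Hohage, A.~Munk and F.~Ruymgaart. Convergence rates of general regularization methods for statistical inverse problems and applications. \emph{SIAM J. Numer. Anal.}, 45:2610--2636, 2007.

\bibitem{GN16} E.~Gin\'e and R.~Nickl. \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press, 2016.

\bibitem{GL11} A.~Goldenshluger and O.~Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.}, 39:1608--1632, 2011.

\bibitem{LM00} B.~Laurent and P.~Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.}, 28:1302--1338, 2000.

\bibitem{Lep90} O.~V. Lepski\u{\i}. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.}, 35:454--466, 1990.

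\bibitem{LW24} H.~Li and F.~Werner. Adaptive minimax optimality in statistical inverse problems via SOLIT --- Sharp Optimal Lepski\u{\i}-Inspired Tuning. \emph{Inverse Problems}, 40:025005, 2024. arXiv:2304.10356.

\bibitem{MP06} P.~Math\'e and S.~V. Pereverzev. Regularization of some linear ill-posed problems with discretized random noisy data. \emph{Math. Comp.}, 75:1913--1929, 2006.

\bibitem{Pin80} M.~S. Pinsker. Optimal filtering of square-integrable signals in Gaussian noise. \emph{Probl. Inf. Transm.}, 16:120--133, 1980.

\bibitem{SW19} V.~Spokoiny and N.~Willrich. Bootstrap tuning in Gaussian ordered model selection. \emph{Ann. Statist.}, 47:1351--1380, 2019. arXiv:1507.05034.

\end{thebibliography}

\end{document}
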